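\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wht}{\widehat}
\newcommand{\dd}{{\rm d}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\bX}{\overline X}
\newcommand{\bmu}{\overline\mu}
\newcommand{\step}[1]{\medskip\noindent\underline{\bf #1}}

\title{A Short Proof of the Mean-Field Convergence Rate\\ of the Nonparametric MLE for Interacting Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

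\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Yao, Chen and Yang on the rate of convergence of the maximum likelihood estimator (MLE) for the drift of an interacting $N$-particle system. Under the true law of the particles, the noise in the log-likelihood is already sub-Gaussian for the uniform norm, so it does not have to be decoupled. Independence is needed only to compare two norms at finitely many functions, and a synchronous coupling provides it. The proof uses no $U$-processes, no change of measure and no Talagrand-type inequality. It also improves the tail probability, and extends the rate $N^{-\frac{\alpha}{d+2\alpha}}$ for $\alpha$-H\"older classes from $\alpha>3d/2$ to all $\alpha\geq1$ with $\alpha>d/2$.
\end{abstract}

\section{Introduction}
Large interacting particle systems model collective motion in physics, biology and the social sciences, and one would like to learn their dynamics from observed trajectories. We consider the system
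\begin{align}\label{eq:ips}
\dd X_t^i=b^*(\mu_t^N,X_t^i)\,\dd t+\dd W_t^i,\qquad \mu_t^N=\frac1N\sum_{j=1}^N\delta_{X_t^j},\qquad 1\leq i\leq N.
\end{align}
Here the $W^i$ are independent Brownian motions in $\R^d$, and the initial positions are i.i.d.~and independent of the $W^i$. The drift $b^*$ is $\mathbb Z^d$-periodic in space and unknown. It is to be estimated from one observation of the $N$ paths on a fixed interval $[0,T]$. The main theorem of \citet{YCY22} is a non-asymptotic error bound for the MLE over a general function class. Our goal is to prove that theorem by a much simpler argument.

\subsection{External-interaction model and its mean-field limit}
The drifts under study are built from an external force $G$ and an interaction kernel $F$, both maps from the torus $\mathbb T^d$ to $\R^d$:
\begin{align}\label{eq:model}
b(\nu,x)=\int\tilde b(x,y)\,\dd\nu(y),\qquad \tilde b(x,y)=G(x)+F(x-y).
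\end{align}
We regard functions on $\mathbb T^d$ as periodic functions on $\R^d$. For bounded Lipschitz forces, \eqref{eq:ips} has a unique strong solution, and so does the McKean--Vlasov equation
\begin{align}\label{eq:mv}
\dd\bX_t^i=b^*(\mu_t,\bX_t^i)\,\dd t+\dd W_t^i,\qquad \bX_0^i=X_0^i,\qquad \mu_t={\rm Law}(\bX_t^i);
\end{align}
see \citet[Chapter I]{Szn91}. We drive \eqref{eq:ips} and \eqref{eq:mv} by the \emph{same} Brownian motions. The pairs $(\bX^i,W^i)$ are i.i.d., and we write $\bmu_t^N=N^{-1}\sum_j\delta_{\bX_t^j}$.

\subsection{Related work}
\citet{DMH22} studied kernel estimators of the drift. Building on \citet{Lac18}, they used Girsanov's theorem to transfer tail bounds from independent particles to interacting ones. \citet{YCY22} applied this transfer to the MLE. It creates three decoupling errors, one of which contains a degenerate $U$-process of It\^o integrals. \citet{BPZ24} analyzed sieve estimators of the interaction kernel with uniform-norm entropy, again through the transfer and degenerate $U$-statistics. \citet{APP26} worked directly with the interacting system, for an interaction in the diffusion coefficient, and obtained slower rates from Wasserstein estimates. \citet{DDL26} studied a spline estimator based on two independent systems. We know of no proof of the theorem of \citet{YCY22} other than the original one.

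The ingredients of our proof are classical. Entropy methods for continuous martingales were applied to $M$-estimation by \citet{Nis99}, and \citet{vZ05} derived rates for the MLE in Brownian semimartingale models in terms of a random metric. Our treatment of the noise is an elementary instance of that approach. Comparing empirical and population norms on a single net is standard in regression \citep{GKKW02}. The coupling \eqref{eq:mv} and its Gronwall estimate are those of \citet{Szn91}. The first half of Lemma~\ref{lem:iid} is a uniform-norm variant of a moment bound of \citet{DMH22}, which \citet{YCY22} also use.

\subsection{Our contributions}
What is new is the order in which these tools are used. It rests on two observations.

First, the noise term of the log-likelihood is a martingale under the true law, and its quadratic variation has a deterministic bound. Dudley's inequality therefore applies to it, however the particles depend on each other. No stochastic integral is decoupled, so the $U$-process never appears.

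Second, the empirical and mean-field norms are both Lipschitz for the uniform norm, so it is enough to compare them on one finite net. Propagation of chaos is then needed for one function at a time, where it follows from the inequalities of Hoeffding and Gronwall.

The original proof uses the Girsanov transfer, the concentration inequalities of Talagrand and Adamczak, a local maximal inequality, decoupling and moment inequalities for $U$-statistics, and five chaining arguments. We replace these by three short lemmas and one union bound. Apart from basic stochastic calculus, the lemmas use only Dudley's inequality and Hoeffding's inequality in Hilbert space, once each.

\subsection{Notation}
Throughout, $N\geq3$ and $|\cdot|$ is the Euclidean norm. For $g(\nu,x)=\int\tilde g(x,y)\,\dd\nu(y)$, let $\norm{g}_\infty=\sup_{\nu,x}|g(\nu,x)|=\sup_{x,y}|\tilde g(x,y)|$, and let $\norm{\tilde g}_\Lip$ be the Lipschitz constant of $\tilde g$. We use the seminorms
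\begin{align*}
\norm{g}_N^2=\frac1N\sum_{i=1}^N\int_0^T|g(\mu_t^N,X_t^i)|^2\,\dd t,\qquad
\norm{g}_{\bX}^2=\frac1N\sum_{i=1}^N\int_0^T|g(\mu_t,\bX_t^i)|^2\,\dd t,
\end{align*}
and $\norm{g}_E^2=\E\norm{g}_{\bX}^2=\int_0^T\!\int|g(\mu_t,x)|^2\,\dd\mu_t(x)\,\dd t$. All three are bounded by the norm
\[
\rho(g):=\sqrt T\,\norm{g}_\infty .
\]
Covering numbers are denoted by $\cN(\varepsilon,\cdot,\cdot)$.

\section{Constrained Maximum Likelihood Estimation}
Fix $B,L>0$ and a class $\tilde\cH$ of maps $F:\mathbb T^d\to\R^d$ with $\norm{F}_\infty\leq B$ and $\norm{F}_\Lip\leq L$. Let $\cH$ consist of the drifts \eqref{eq:model} with $F,G\in\tilde\cH$. We assume that $b^*\in\cH$ and put $\cH^*=\cH-b^*$. Every $g\in\cH^*$ satisfies
\begin{align}\label{eq:bounds}
\norm{g}_\infty\leq4B,\qquad |\tilde g(x,y)-\tilde g(x',y')|\leq4L\big(|x-x'|+|y-y'|\big).
\end{align}
The MLE $\wht b_N$ maximizes over $\cH$ the log-likelihood
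\begin{align*}
L_T(b)=\sum_{i=1}^N\int_0^T\big\langle b(\mu_t^N,X_t^i),\dd X_t^i\big\rangle-\frac N2\norm{b}_N^2 .
\end{align*}
We use only that $\wht b_N\in\cH$ and $L_T(\wht b_N)\geq L_T(b^*)$. Any further constraint satisfied by the truth, such as $\int F=0$, is therefore allowed.

Stochastic integrals indexed by $\cH$ or $\cH^*$ are taken in their separable versions, as usual. Under our entropy conditions these versions are continuous for $\norm{\cdot}_\infty$; see the proof of Lemma~\ref{lem:noise}.

\section{Convergence Rate of Constrained MLE}
We first state the theorem to be proved. Write $\cN_\infty(\varepsilon)=\cN(\varepsilon,\cH^*,\norm{\cdot}_\infty)$ and $\cH_u^*=\{g\in\cH^*:\norm{g}_E\leq u\}$. Let $H(\varepsilon)$ be the least size of a subset of $\cH_1^*$ that approximates each element of $\cH_1^*$ within $\varepsilon$ in $\norm{\cdot}_E$ and, simultaneously, within $\varepsilon B$ in $\norm{\cdot}_\infty$. The entropy integrals of \citet{YCY22} are
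\begin{gather*}
J_1=\int_0^{1/2}\Big[B\sqrt T\log(1+H(\varepsilon))+\sqrt{\log(1+H(\varepsilon))}\Big]\dd\varepsilon,\\
J_2=\int_0^{L/2}\log\big(1+\cN(\varepsilon,\cH^*,\norm{\tilde\cdot}_\Lip)\big)\,\dd\varepsilon,\qquad
J_3=\int_0^{B/2}\sqrt{\log(1+\cN_\infty(\varepsilon))}\,\dd\varepsilon,\\
J_4=\int_0^{B/2}\big[\log(1+\cN_\infty(\varepsilon))\big]^{3/2}\dd\varepsilon,\qquad
J_5(r)=\int_0^{r/2}\sqrt{\log\cN(s,\cH^*,\rho)}\,\dd s .
\end{gather*}

\begin{theorem}[Rate of convergence; Theorem 1 of \citealp{YCY22}]\label{thm:main}
There are positive constants $\kappa_1,\kappa_2,K_1,C$, independent of $N$, for which the following holds. Let $\tilde\cH$ be pointwise measurable with finite entropy integrals, and let $\delta_N,r_N>0$ satisfy
\begin{align}\label{eq:hyp}
\E\sup_{g\in\cH^*_{\delta_N}}\bigg|\frac1N\sum_{i=1}^N\int_0^T\big\langle g(\mu_t,\bX_t^i),\dd W_t^i\big\rangle\bigg|\leq2\delta_N^2,\qquad
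J_5(r_N)\leq\frac{\sqrt N\,r_N^2}{6CB\sqrt T}.
\end{align}
Then
\begin{align*}
\norm{\wht b_N-b^*}_E\leq48\Big(\delta_N+r_N+\sqrt{\frac{\log N}{N}}\Big)
\end{align*}
outside an event of probability at most
\begin{align}\label{eq:tail}
\begin{aligned}
\kappa_1\bigg[&\exp\Big\{-\frac{\kappa_2N\delta_N^2}{3}\Big\}+3\exp\Big\{-\frac{\kappa_2N\delta_N^2}{CJ_1\log N}\Big\}+2\exp\Big\{-\frac{\kappa_2\log N}{4TK_1\norm{\tilde b^*}_\Lip^2}\Big\}\\
&+2\exp\Big\{-\frac{\kappa_2\log N}{CLK_1J_2}\Big\}+2\exp\Big\{-\frac{\kappa_2N(\log N)^2}{CJ_3^2}\Big\}\\
&+2\exp\Big\{-\Big(\frac{\kappa_2\log N}{CJ_4\log\log N}\Big)^{2/3}\Big\}+\exp\Big\{-\frac{\kappa_2Nr_N^2}{36C^2B^2T}\Big\}\bigg].
\end{aligned}
\end{align}
\end{theorem}

In the original statement, the expectation in \eqref{eq:hyp} is taken under a changed measure. Under that measure the particles and their driving noises have the law of our $(\bX^i,W^i)_{i\leq N}$, so the condition is the same.

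We deduce Theorem~\ref{thm:main} from a statement that involves $J_5$ alone. Let $K$ be the absolute constant in Dudley's inequality \eqref{eq:dudley}, and put
\begin{align*}
C_0=\max\{36,5K\},\qquad \sigma=\max\{1,B\sqrt T\},\qquad A=2+2^{10}\,T^3\norm{b^*}_\infty^2\,e^{4T\norm{\tilde b^*}_\Lip}.
\end{align*}

\begin{theorem}[Rate under a single entropy condition]\label{thm:new}
If $u>0$ satisfies $J_5(u)\leq\sqrt Nu^2/(C_0\sigma)$, then $\norm{\wht b_N-b^*}_E\leq13u$ outside an event of probability at most
\begin{align}\label{eq:newtail}
8\exp\Big\{-\frac{Nu^2}{C_0^2\sigma^2}\Big\}+4\exp\Big\{-\frac{Nu^2}{AL^2}\Big\}.
\end{align}
\end{theorem}

We add three remarks.
\begin{enumerate}[nolistsep]
\item We obtain Theorem~\ref{thm:main} with
\begin{align}\label{eq:constants}
\kappa_1=8,\qquad \kappa_2=1/A,\qquad K_1=1,\qquad\text{and any}\quad C\geq\frac{C_0\sigma}{6B\sqrt T}.
\end{align}
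The first condition in \eqref{eq:hyp} and the finiteness of $J_1,\dots,J_4$ are not needed. Nor must $\cH^*$ be star-shaped, a property that the original proof uses although the theorem does not list it.

\item The constant $C$ in \eqref{eq:constants} can be taken absolute when $B\sqrt T\geq1$, and it grows as $B\sqrt T\to0$. The original statement leaves the dependence of its constants unspecified. For star-shaped classes, one may also want $C$ to stay bounded as $B\to0$. Appendix~\ref{app:small} proves this supplement, on which nothing else depends.

\item The form \eqref{eq:model} enters only through bounds on the kernels and their Lipschitz constants. The results therefore also hold for anisotropic kernels $G(x)+F(x,y)$.
\end{enumerate}

\subsection{Application to H\"older classes}
\begin{corollary}[H\"older smooth drift]\label{cor:holder}
Let $\tilde\cH$ be a ball in the space of $\alpha$-H\"older maps from $\mathbb T^d$ to $\R^d$, where $\alpha\geq1$ and $\alpha>d/2$. There are $c_1,c_2>0$, independent of $N$, such that
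\[
\norm{\wht b_N-b^*}_E\leq c_1N^{-\frac{\alpha}{d+2\alpha}}
\]
with probability at least $1-12\exp\{-c_2N^{d/(d+2\alpha)}\}$.
\end{corollary}

\citet{YCY22} obtain this rate for $\alpha>3d/2$, with a failure probability of order $\exp\{-c(\log N/\log\log N)^{2/3}\}$.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:new}}\label{sec:proof}
Steps 1--5 prove Theorem~\ref{thm:new}, and Step 6 deduces Theorem~\ref{thm:main}. The three lemmas are proved in Appendix~\ref{app:lemmas}.

\step{Step 1: basic inequality.} Put $\wht g=\wht b_N-b^*$ and
\[
M(g)=\frac1N\sum_{i=1}^N\int_0^T\big\langle g(\mu_t^N,X_t^i),\dd W_t^i\big\rangle .
\]
By \eqref{eq:ips}, $L_T(b^*+g)-L_T(b^*)=NM(g)-\frac N2\norm{g}_N^2$. Hence
\begin{align}\label{eq:basic}
\tfrac12\norm{\wht g}_N^2\leq M(\wht g).
\end{align}

\step{Step 2: bound the noise.} The martingale with terminal value $NM(g)$ has quadratic variation $N\norm{g}_N^2\leq N\rho(g)^2$. This is all that the next lemma uses.

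\begin{lemma}[Noise at a point and on a cell]\label{lem:noise}
Suppose that $J_5(u)<\infty$. Let $\cC\subset\cH^*$ have $\rho$-diameter at most $u$, and let $f\in\cC$ and $x\geq0$. Then
\begin{gather*}
\PP\Big(M(f)>\tfrac14\norm{f}_N^2+u^2\Big)\leq e^{-Nu^2/2},\\
\PP\Big(\sup_{g\in\cC}M(g)-M(f)>\frac{K}{\sqrt N}\big(2J_5(u)+xu\big)\Big)\leq2e^{-x^2}.
\end{gather*}
\end{lemma}

\step{Step 3: compare the norms of one function.} The sampling error of the independent particles is measured by
\[
e_t^i(g)=g(\bmu_t^N,\bX_t^i)-g(\mu_t,\bX_t^i),\qquad R(g)^2=\frac1N\sum_{i=1}^N\int_0^T|e_t^i(g)|^2\,\dd t .
\]
The interaction is handled entirely by the following pathwise estimate.

\begin{lemma}[Coupling]\label{lem:coupling}
Let $R_*=8LTe^{2T\norm{\tilde b^*}_\Lip}R(b^*)$. Almost surely, every $g\in\cH^*$ satisfies
\[
\norm{g}_{\bX}\leq\norm{g}_N+R(g)+R_* .
\]
\end{lemma}

What remains concerns a fixed function of i.i.d.~paths.

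\begin{lemma}[Independent particles]\label{lem:iid}
Let $a,u>0$, and let $g$ have a continuous kernel and satisfy $\rho(g)\leq a$. Then
\[
\E\exp\Big\{\frac{NR(g)^2}{16a^2}\Big\}\leq4,\qquad
\PP\Big(\norm{g}_E^2>2\norm{g}_{\bX}^2+2u^2\Big)\leq e^{-Nu^2/a^2}.
\]
\end{lemma}

\step{Step 4: one union bound.} Put $\gamma=\sqrt Nu/(C_0\sigma)$, so that the hypothesis reads $J_5(u)\leq\gamma u$. The integrand of $J_5$ is nonincreasing, so
\[
\log\cN(u/2,\cH^*,\rho)\leq\big(2J_5(u)/u\big)^2\leq4\gamma^2 .
\]
We can thus partition $\cH^*$ into at most $e^{4\gamma^2}$ cells of $\rho$-diameter at most $u$. In each cell $\cC$ fix a point $f$, and consider the events
\begin{align*}
&\text{(a)}\quad M(f)\leq\tfrac14\norm{f}_N^2+u^2, &&\text{(b)}\quad \sup\nolimits_{g\in\cC}M(g)\leq M(f)+u^2,\\
&\text{(c)}\quad R(f)\leq u, &&\text{(d)}\quad \norm{f}_E^2\leq2\norm{f}_{\bX}^2+2u^2 .
\end{align*}
Apply Lemma~\ref{lem:noise} with $x=3\gamma$, noting that $5K\gamma u/\sqrt N\leq u^2$. Apply Lemma~\ref{lem:iid} with $a=4\sigma$, as \eqref{eq:bounds} allows. Since $Nu^2\geq36^2\sigma^2\gamma^2$, the four failure probabilities add up to at most
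\[
e^{-Nu^2/2}+2e^{-9\gamma^2}+4e^{-Nu^2/(256\sigma^2)}+e^{-Nu^2/(16\sigma^2)}\leq8e^{-5\gamma^2}.
\]
Lemma~\ref{lem:iid} with $g=b^*$ also gives $\PP(R_*>u)\leq4e^{-Nu^2/(AL^2)}$. Summing over the cells, we find that outside an event of probability at most \eqref{eq:newtail}, we have $R_*\leq u$ and (a)--(d) hold in every cell.

\step{Step 5: conclude.} Suppose that these bounds hold, and let $f$ be the point fixed in the cell of $\wht g$. Then $\rho(\wht g-f)\leq u$. By \eqref{eq:basic}, (b) and (a),
\[
\tfrac12\norm{\wht g}_N^2\leq\tfrac14\big(\norm{\wht g}_N+u\big)^2+2u^2,\qquad\text{that is,}\qquad\big(\norm{\wht g}_N-u\big)^2\leq10u^2 .
\]
So $\norm{\wht g}_N\leq5u$ and $\norm{f}_N\leq6u$. Lemma~\ref{lem:coupling} and (c) give $\norm{f}_{\bX}\leq8u$, and then (d) gives $\norm{f}_E\leq12u$. Hence $\norm{\wht g}_E\leq13u$, which proves Theorem~\ref{thm:new}.\hfill$\square$

\step{Step 6: deduce Theorem~\ref{thm:main}.} Take the constants \eqref{eq:constants} and $u=\delta_N+r_N+\sqrt{\log N/N}$. The ratio $J_5(r)/r$ is nonincreasing and $6CB\sqrt T\geq C_0\sigma$. Therefore
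\[
\frac{J_5(u)}{u^2}\leq\frac{J_5(r_N)}{r_N^2}\leq\frac{\sqrt N}{C_0\sigma},
\]
and Theorem~\ref{thm:new} bounds the error by $13u\leq48u$.

The first term of \eqref{eq:newtail} is at most the last term of \eqref{eq:tail}, because $u\geq r_N$, $\kappa_2\leq1$ and $C_0\sigma\leq6CB\sqrt T$. Next, $C\geq6$ and $J_2\geq\frac L2\log2$, so $CLK_1J_2\geq L^2$. Since $Nu^2\geq\log N$, the second term of \eqref{eq:newtail} is at most the fourth term of \eqref{eq:tail}. This proves Theorem~\ref{thm:main}.\hfill$\square$

\begin{thebibliography}{99}
\small
\bibitem[Adamczak(2008)]{Ada08} R.~Adamczak. A tail inequality for suprema of unbounded empirical processes with applications to Markov chains. \emph{Electron. J. Probab.}, 13:1000--1034, 2008.

\bibitem[Amorino et~al.(2026)]{APP26} C.~Amorino, F.~Pina and M.~Podolskij. Nonparametric estimation of the diffusion-interaction function in particle systems. arXiv:2609.24374, 2026.

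\bibitem[Belomestny et~al.(2024)]{BPZ24} D.~Belomestny, M.~Podolskij and S.-Y.~Zhou. On nonparametric estimation of the interaction function in particle system models. arXiv:2402.14419, 2024.

\bibitem[Della~Maestra and Hoffmann(2022)]{DMH22} L.~Della Maestra and M.~Hoffmann. Nonparametric estimation for interacting particle systems: McKean--Vlasov models. \emph{Probab. Theory Related Fields}, 182:551--613, 2022.

\bibitem[Denis et~al.(2026)]{DDL26} C.~Denis, C.~Dion-Blanc and Y.~Liu. Who drives the system? Classifying mean-field particle systems from trajectory data. arXiv:2609.35374, 2026.

\bibitem[Gin\'e and Nickl(2016)]{GN16} E.~Gin\'e and R.~Nickl. \emph{Mathematical Foundations of Infinite-Dimensional Statistical Models}. Cambridge University Press, 2016.

\bibitem[Gy\"orfi et~al.(2002)]{GKKW02} L.~Gy\"orfi, M.~Kohler, A.~Krzy\.zak and H.~Walk. \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer, 2002.

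\bibitem[Lacker(2018)]{Lac18} D.~Lacker. On a strong form of propagation of chaos for McKean--Vlasov equations. \emph{Electron. Commun. Probab.}, 23, 2018.

\bibitem[Nishiyama(1999)]{Nis99} Y.~Nishiyama. A maximal inequality for continuous martingales and $M$-estimation in a Gaussian white noise model. \emph{Ann. Statist.}, 27:675--696, 1999.

\bibitem[Pinelis(1994)]{Pin94} I.~Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.}, 22:1679--1706, 1994.

\bibitem[Sznitman(1991)]{Szn91} A.-S.~Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, pages 165--251. Springer, 1991.

\bibitem[van~der Vaart and Wellner(1996)]{vdVW96} A.~W.~van der Vaart and J.~A.~Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\bibitem[van Zanten(2005)]{vZ05} H.~van Zanten. On the rate of convergence of the maximum likelihood estimator in Brownian semimartingale models. \emph{Bernoulli}, 11:643--664, 2005.

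\bibitem[Vershynin(2018)]{Ver18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem[Yao et~al.(2022)]{YCY22} R.~Yao, X.~Chen and Y.~Yang. Mean-field nonparametric estimation of interacting particle systems. In \emph{Proceedings of the 35th Conference on Learning Theory}, PMLR 178, pages 2242--2275, 2022. arXiv:2205.07937.
\end{thebibliography}

\appendix
\begin{center}{\bf\Large Appendix}\end{center}

\section{Proof of the Lemmas}\label{app:lemmas}
We use two standard inequalities.

\emph{Dudley's inequality} (\citealp[Theorem 2.3.7]{GN16}; \citealp[Theorem 8.1.6]{Ver18}). Let $(Z_g)$ be a process indexed by a metric space $(\cC,\varrho)$, with $\E e^{\lambda(Z_f-Z_g)}\leq e^{\lambda^2\varrho(f,g)^2/2}$ for all $\lambda\in\R$. Suppose that $\mathcal I=\int_0^\infty\sqrt{\log\cN(s,\cC,\varrho)}\,\dd s$ is finite. Then $Z$ has a continuous version, and for an absolute constant $K$ and all $x\geq0$,
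\begin{align}\label{eq:dudley}
\PP\Big(\sup_{f,g\in\cC}|Z_f-Z_g|>K\big(\mathcal I+x\operatorname{diam}\cC\big)\Big)\leq2e^{-x^2}.
\end{align}

\emph{Hoeffding's inequality} \citep[Theorem 3.5]{Pin94}. If $\xi_1,\dots,\xi_n$ are independent centered elements of a separable Hilbert space, each of norm at most $c$, then for all $s\geq0$,
\begin{align}\label{eq:hoeffding}
\PP\big(\norm{\xi_1+\dots+\xi_n}\geq s\big)\leq2e^{-s^2/(2nc^2)}.
\end{align}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
The exponential martingale gives, for every bounded $g$ and every $\lambda\in\R$,
\[
\E\exp\big\{\lambda NM(g)-\tfrac12\lambda^2N\norm{g}_N^2\big\}\leq1 .
\]
The first claim follows from Markov's inequality with $\lambda=1/2$. Since $M$ is linear and $\norm{\cdot}_N\leq\rho$, the same display shows that $\sqrt NM$ satisfies the increment condition of Dudley's inequality for the metric $\rho(f-g)$. In particular, $M$ has a continuous version on $\cH^*$. Finally, $\cN(s,\cC,\rho)\leq\cN(s/2,\cH^*,\rho)$, and $\cN(s,\cC,\rho)=1$ for $s>u$. Thus $\mathcal I\leq2J_5(u)$ for the cell $\cC$, and \eqref{eq:dudley} gives the second claim.
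\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
Let $\Delta_t^2=N^{-1}\sum_i|X_t^i-\bX_t^i|^2$. If $|\tilde g(x,y)-\tilde g(x',y')|\leq\ell(|x-x'|+|y-y'|)$, then $|g(\mu_t^N,X_t^i)-g(\bmu_t^N,\bX_t^i)|\leq\ell(|X_t^i-\bX_t^i|+\Delta_t)$. Hence
\begin{align}\label{eq:lip}
\Big(\frac1N\sum_{i=1}^N\big|g(\mu_t^N,X_t^i)-g(\bmu_t^N,\bX_t^i)\big|^2\Big)^{1/2}\leq2\ell\Delta_t .
\end{align}
The Brownian motions cancel when \eqref{eq:mv} is subtracted from \eqref{eq:ips}:
\[
X_t^i-\bX_t^i=\int_0^t\big[b^*(\mu_s^N,X_s^i)-b^*(\bmu_s^N,\bX_s^i)+e_s^i(b^*)\big]\dd s .
\]
By Minkowski's inequality, \eqref{eq:lip} and the Cauchy--Schwarz inequality,
\[
\Delta_t\leq2\norm{\tilde b^*}_\Lip\int_0^t\Delta_s\,\dd s+\sqrt T\,R(b^*).
\]
Gronwall's inequality gives $\sup_{t\leq T}\Delta_t\leq\sqrt Te^{2T\norm{\tilde b^*}_\Lip}R(b^*)$. For $g\in\cH^*$, \eqref{eq:lip} holds with $\ell=4L$. The triangle inequality then yields $\norm{g}_{\bX}\leq\norm{g}_N+R(g)+8L\sqrt T\sup_{t\leq T}\Delta_t$, and the last term is at most $R_*$.
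\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:iid}]
Fix $i$, and let $\norm{\cdot}$ be the norm of $L^2([0,T];\R^d)$. The functions $\xi_j(t)=\tilde g(\bX_t^i,\bX_t^j)-g(\mu_t,\bX_t^i)$ satisfy $\norm{\xi_j}\leq2a$. Given $\bX^i$, those with $j\neq i$ are independent and centered; let $S$ be their sum. By \eqref{eq:hoeffding}, the variable $V=\exp\{\norm{S}^2/(16(N-1)a^2)\}$ satisfies $\PP(V\geq v)\leq2v^{-2}$ for $v\geq1$. So $\E V\leq3$. By the Cauchy--Schwarz inequality,
\[
N\norm{e^i(g)}^2=\frac{\norm{S+\xi_i}^2}{N}\leq\frac{\norm{S}^2}{N-1}+4a^2 .
\]
Hence $\E\exp\{N\norm{e^i(g)}^2/(16a^2)\}\leq3e^{1/4}<4$. As $R(g)^2$ is the average of the $\norm{e^i(g)}^2$, the first claim follows by convexity.

The variables $Y_i=a^{-2}\int_0^T|g(\mu_t,\bX_t^i)|^2\dd t$ are i.i.d.~with values in $[0,1]$, where $e^{-y}\leq1-y/2$. Thus $\E e^{-Y_i}\leq e^{-\E Y_i/2}$. Multiplying over $i$ gives
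\[
\E\exp\Big\{\frac N{a^2}\Big(\tfrac12\norm{g}_E^2-\norm{g}_{\bX}^2\Big)\Big\}\leq1 ,
\]
and Markov's inequality gives the second claim.
\end{proof}

\section{Proof of the Application}
\begin{proof}[Proof of Corollary~\ref{cor:holder}]
The class $\tilde\cH$ is uniformly bounded and, since $\alpha\geq1$, uniformly Lipschitz. It satisfies $\log\cN(\varepsilon,\tilde\cH,\norm{\cdot}_\infty)\lesssim\varepsilon^{-d/\alpha}$ \citep[Theorem 2.7.1]{vdVW96}. Covering $F$ and $G$ separately gives the same bound for $\cH^*$, so $J_5(u)\lesssim u^{1-d/(2\alpha)}$. Theorem~\ref{thm:new} therefore applies to $u=cN^{-\alpha/(d+2\alpha)}$ for a large constant $c$, and $Nu^2=c^2N^{d/(d+2\alpha)}$.
\end{proof}

\section{Uniformity of the Constant for Small Envelopes}\label{app:small}
This supplement concerns the regime $B\sqrt T\to0$, in which the condition on $\delta_N$ matters if $C$ is to stay bounded. Here we follow \citet{YCY22} in using a change of measure and Adamczak's inequality. Both the change of measure and the decoupling error are controlled by one consequence of Lemma~\ref{lem:iid}, so $U$-statistics are still not needed.

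\begin{proposition}[Constant independent of $B$]
Suppose that $\cH^*$ is star-shaped, that is, $tg\in\cH^*$ for all $g\in\cH^*$ and $t\in[0,1]$. Then Theorem~\ref{thm:main} holds with $\kappa_1,\kappa_2,K_1$ as in \eqref{eq:constants} and with $C$ depending only on $T$.
\end{proposition}

Let $\norm{Z}_{\psi_1}=\inf\{c>0:\E e^{|Z|/c}\leq2\}$, and let $K'$ denote absolute constants. We use the following published facts.
\begin{enumerate}[nolistsep,label=(\roman*)]
\item A separable process on $(\cC,\varrho)$ with $\norm{Z_f-Z_g}_{\psi_1}\leq\varrho(f,g)$ satisfies
\[
\Big\|\sup_{f,g}|Z_f-Z_g|\Big\|_{\psi_1}\leq K'\int_0^{\operatorname{diam}\cC}\log\big(1+\cN(s/2,\cC,\varrho)\big)\,\dd s .
\]
Also, $\norm{\max_{i\leq N}|Z_i|}_{\psi_1}\leq K'\log N\max_i\norm{Z_i}_{\psi_1}$ for any random variables $Z_i$ \citep[Corollary 2.2.5 and Lemma 2.2.2]{vdVW96}.

\item Let $\zeta_1,\dots,\zeta_N$ be independent centered processes on a countable set. Put $Z=\sup_g|\sum_i\zeta_i(g)|$, $v=\sup_g\sum_i\E\zeta_i(g)^2$ and $w=\norm{\max_i\sup_g|\zeta_i(g)|}_{\psi_1}$. If $w<\infty$, then for $t>0$,
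\[
\PP\big(Z\geq\tfrac32\E Z+t\big)\leq e^{-t^2/(3v)}+3e^{-t/(K'w)}
\]
\citep[Theorem 4]{Ada08}.
\end{enumerate}

\begin{proof}
Take $C\geq4C_0$ and put $\beta=B\sqrt T$. If $\beta\geq1/24$, then \eqref{eq:constants} holds and we are done. Assume $\beta<1/24$. Let $u$ be as in Step 6 and put $\gamma=\sqrt Nu/(C_0\beta)$, so that again $J_5(u)\leq\gamma u$. Define
\[
\zeta_i(g)=\int_0^T\!\big\langle g(\mu_t,\bX_t^i),\dd W_t^i\big\rangle,\quad
\overline M(g)=\frac1N\sum_{i=1}^N\zeta_i(g),\quad
D(g)=\frac1N\sum_{i=1}^N\int_0^T\!\big\langle e_t^i(g),\dd W_t^i\big\rangle .
\]
These processes have continuous versions, for the same reason as $M$. A continuous martingale $Z$ started at $0$ satisfies $\E e^{Z_T}\leq(\E e^{2\langle Z\rangle_T})^{1/2}$, by the Cauchy--Schwarz inequality. The quadratic variation of $ND(g)$ is $NR(g)^2$, so Lemma~\ref{lem:iid} gives
\begin{align}\label{eq:D}
\E e^{\lambda ND(g)}\leq2\qquad\text{whenever}\quad6|\lambda|\rho(g)\leq1 .
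\end{align}

\emph{Change of measure.} Let $\dd\QQ=\exp\{ND(b^*)-\frac N2R(b^*)^2\}\,\dd\PP$. Since $\rho(b^*)\leq2\beta\leq1/12$, \eqref{eq:D} with $\lambda=2$ gives $\E(\dd\QQ/\dd\PP)^2\leq2$. Hence $\QQ(\mathcal B)\leq\sqrt{2\PP(\mathcal B)}$ for every event $\mathcal B$. By Girsanov's theorem, under $\QQ$ the process $\bX$ solves \eqref{eq:ips} with the Brownian motions $W_t^i-\int_0^te_s^i(b^*)\,\dd s$. We may therefore compute $\wht g$ and $\norm{\cdot}_N$ from $\bX$, and bound the error under $\QQ$. Inequality \eqref{eq:basic} then implies
\begin{align}\label{eq:basic2}
\tfrac12\norm{\wht g}_N^2\leq\overline M(\wht g)+D(\wht g)+R(b^*)\norm{\wht g}_N .
\end{align}

\emph{Norms.} Repeat Step 4 for (c) and (d) only, with $a=4\beta$. Outside an event of $\PP$-probability $9e^{-\gamma^2}$, these two bounds hold in every cell and $R(b^*)\leq u$. Since now $\norm{f}_{\bX}\leq\norm{f}_N+R(f)$, it follows that
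\begin{align}\label{eq:norms}
\norm{g}_E\leq\sqrt2\big(\norm{g}_N+3u\big)+u\leq\sqrt2\norm{g}_N+6u\qquad\text{for all }g\in\cH^* .
\end{align}

\emph{Noise.} Put $I=\sqrt T\int_0^{B/2}\log(1+\cN_\infty(\varepsilon))\,\dd\varepsilon$. Then $I\leq2\sqrt TJ_4$. Also $I\leq J_1$, because $4\beta\leq1$ implies $\cH_1^*=\cH^*$. By \eqref{eq:D}, $\norm{ND(g)}_{\psi_1}\leq12\rho(g)$. The same bound holds for $\zeta_i(g)$, since $\E e^{\lambda\zeta_i(g)}\leq e^{\lambda^2\rho(g)^2/2}$. The class $\cH^*$ contains $0$ and has $\rho$-diameter at most $4\beta$. So by (i), both $\sup_{\cH^*}|ND|$ and $\sup_{\cH^*}|\zeta_i|$ have $\psi_1$-norm at most $K'I$. In particular,
\[
\PP\Big(\sup_{\cH^*}|D|>u^2\Big)\leq2\exp\Big\{-\frac{\log N}{K'\sqrt TJ_4}\Big\}.
\]
Apply (ii) on a countable dense subset of $\cH^*_{\delta_N}$, with $t=N\delta_N^2$, $v\leq N\delta_N^2$ and $w\leq K'J_1\log N$. By \eqref{eq:hyp},
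\[
\PP\Big(\sup_{\cH^*_{\delta_N}}|\overline M|>4\delta_N^2\Big)\leq e^{-N\delta_N^2/3}+3\exp\Big\{-\frac{N\delta_N^2}{K'J_1\log N}\Big\}.
\]
Outside the last event, rescaling within the star-shaped class gives $\overline M(g)\leq4\delta_N\max\{\delta_N,\norm{g}_E\}$ for all $g\in\cH^*$.

\emph{Conclusion.} Outside these three events, \eqref{eq:basic2} and \eqref{eq:norms} give $\frac12\norm{\wht g}_N^2\leq7u\norm{\wht g}_N+25u^2$. Hence $\norm{\wht g}_N\leq17u$ and $\norm{\wht g}_E\leq31u$. The union of the three events has $\QQ$-probability at most
\[
\sqrt2\,e^{-N\delta_N^2/6}+\sqrt6\exp\Big\{-\frac{N\delta_N^2}{2K'J_1\log N}\Big\}+2\exp\Big\{-\frac{\log N}{2K'\sqrt TJ_4}\Big\}+\sqrt{18}\,e^{-\gamma^2/2}.
\]
Take $C=\max\{4C_0,K',11K'\sqrt T\}$, and recall that $\kappa_1=8$ and $\kappa_2\leq1/2$. The four terms above are then bounded by the first, second, sixth and seventh terms of \eqref{eq:tail}, respectively. For the sixth, use $\log\log N\geq1/11$ and $e^{-z}\leq e^{1-z^{2/3}}$ for $z\geq0$.
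\end{proof}

\end{document}
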